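\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\co}{\mathfrak o}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cf}{\mathfrak f}
\newcommand{\mm}{\mathfrak m}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\bq}{\mathbf q}
\newcommand{\bff}{\mathbf f}
\newcommand{\by}{\mathbf y}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ord}{\mathrm{ord}}
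\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\un}{\mathrm{un}}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}

\title[Newton strata of bounded codimension]{Newton strata of bounded codimension meet the Torelli locus of cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>m$ be a prime. Consider a family of $\mu_m$-covers of the projective line and its Shimura variety in characteristic $p$. We prove that every Newton stratum of codimension at most $c$ meets the locus of smooth covers, with a component of the expected codimension, as soon as enough branch points are totally ramified. The required number depends only on $m$ and $c$. For the inductive systems of Li, Mantovan, Pries and Tang it is linear in $c$. As an application, every Newton polygon on each of these Shimura varieties becomes the polygon of a smooth cyclic cover after slopes $0$ and $1$ are added. All three statements fail when $p=m-1$.

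MSC classifications: 11G18, 11G20, 14G35, 14H10, 14H40.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\gamma=(m,N,a)$ be a monodromy datum and let $p\nmid m$ be a prime. The smooth $\mu_m$-covers of $\mathbb P^1$ with datum $\gamma$ form a family $Z^\circ(\gamma)$ of dimension $N-3$ over $\Fp$. Their Jacobians lie on a Shimura variety $\Sh(\gamma)$ of PEL type. Its Newton strata are indexed by a finite poset $B(\gamma)$, whose maximal element is the $\mu$-ordinary polygon $u$. The stratum of $\nu$ has codimension $\length(\nu)$, the maximal length of a chain from $\nu$ to $u$.

We say that $\nu$ \emph{occurs properly} for $\gamma$ if the locus $Z^\circ(\gamma)[\nu]$ of smooth covers with polygon $\nu$ is non-empty and has an irreducible component of codimension $\length(\nu)$. This paper shows that, for $p>m$, all polygons of bounded length occur properly in every family with enough totally ramified points.

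\subsection{Comparison with earlier results}
Li, Mantovan, Pries and Tang \cite{LMPT} pass from smaller families to larger ones by clutching. Their Theorem 4.5 treats the $\mu$-ordinary polygon. Their Theorem 6.11 starts from a polygon which is known to occur properly and adds a $\mu$-ordinary polygon to it, under two hypotheses (B) and (C) on the signatures. In their applications, the non $\mu$-ordinary input comes from Moonen's twenty special families.

The $\mu$-ordinary case is now settled. After work of Bouw \cite{Bouw} on the $p$-rank and of Lin, Mantovan and Singhal \cite{LMS1} for $N\le5$, Blache \cite{Blache} proved that $u$ occurs for every $\gamma$ and every $p\nmid m$.

Less is known about the other strata. Lin, Mantovan and Singhal \cite{LMS2} show that some non $\mu$-ordinary smooth cover exists if $m$ is odd, some eigenspace has signature $(1,r)$ with $r\ge1$, and $p$ is large in terms of $m$ and $N$. They also realize strata of codimension one when $N=4$ and $m=5,7$. For $m=2$, the $p$-rank strata are treated in \cite{GP}. The results below require no input polygon and no hypothesis on the signature, and the condition on $p$ does not involve $N$ or $\nu$.

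\subsection{Outline of main results}
A branch point is \emph{totally ramified} if its inertia $a(j)$ is prime to $m$. This is automatic when $m$ is prime.

\begin{theorem}\label{Tall}
For $m\ge2$ and $c\ge1$ there is an integer $N_0(m,c)$, bounded for fixed $m$ by a polynomial in $c$, with the following property. Let $p>m$ be a prime, and let $\gamma$ be a monodromy datum of degree $m$ with at least $N_0(m,c)$ totally ramified branch points. Then every $\nu\in B(\gamma)$ with $\length(\nu)\le c$ occurs properly for $\gamma$.
\end{theorem}

Write $n\gamma$ for the datum obtained by repeating the inertia type $n$ times. Its $\mu$-ordinary polygon is $u^n\oplus\ord^{(m-1)(n-1)}$, where $\ord$ has slopes $0$ and $1$. This is the polygon realized in \cite[Theorem 1.2]{LMPT}. In these families we obtain a linear range.

\begin{theorem}\label{Tlinear}
There is a constant $C_m$, depending only on $m$, with the following property. Let $p>m$, let $\gamma$ have a totally ramified branch point, and let $c\ge1$ and $n\ge C_mc$. Then every $\nu\in B(n\gamma)$ with $\length(\nu)\le c$ occurs properly for $n\gamma$.
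\end{theorem}

Since $\dim Z^\circ(n\gamma)=nN-3$, the linear order is optimal. Some lower bound on the number of branch points is needed in Theorem \ref{Tall}: by \cite{LMS2}, the family $(7,4,(1,1,2,3))$ misses a stratum of codimension one when $p=13$. Both theorems fail for $p=m-1$ (Example \ref{Esharp}). We do not know whether $N_0(m,c)$ can be taken linear in $c$, and we make no claim about the other components of $Z^\circ(\gamma)[\nu]$.

Both theorems follow from Theorem \ref{Tmain}. In Section \ref{SGM}, we use the Gauss--Manin connection to show that each partial Hasse invariant vanishes on some smooth cover. In Section \ref{Spres}, we read Newton polygons from matrices over a Dieudonn\'e ring. In Section \ref{Sclutch}, we construct a central curve and a supply of tails. In Section \ref{Smain}, we smooth the nodes at a rate tuned to the Hasse invariants of the tails. Each tail then contributes a pole to every non-constant coefficient of the matrix. The leading terms of these poles are distinct characters of a torus, and this allows us to solve the equations for a very special Newton polygon.

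Several ideas are borrowed. The use of a differential equation to control a Hasse invariant goes back to Igusa. Reading Newton polygons from a presentation is the Cayley--Hamilton method of Oort \cite{Oort}, and the valuations we use appear in \cite{LNV}. The expansion at a node is an algebraic form of Fay's formula \cite[Chapter III]{Fay}. Attaching many tails to gain freedom is analogous to the smoothing of combs by Koll\'ar, Miyaoka and Mori.

\subsection{Applications}
Write $\gamma+n(1,-1)$ for the datum with $n$ further pairs of branch points, of inertia $1$ and $-1$.

\begin{corollary}\label{Cstable}
There is a constant $C'_m$, depending only on $m$, with the following property. Let $p>m$, let $\gamma=(m,N,a)$ be any monodromy datum, and let $\nu\in B(\gamma)$. If $n\ge C'_mN^5(1+\length(\nu))$, then $\nu\oplus\ord^{(m-1)n}$ occurs properly for $\gamma+n(1,-1)$.
\end{corollary}

Thus, up to slopes $0$ and $1$, the Shimura varieties account for all the restrictions on Newton polygons of smooth $\mu_m$-covers. In particular, take an admissible pair $\gamma_1,\gamma_2$ in the sense of \cite{LMPT} and any $\nu_i\in B(\gamma_i)$. In the notation of \cite[Lemma 3.15]{LMPT}, the polygon
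\[\nu_1^{d_1}\oplus\nu_2^{d_2}\oplus\ord^{\epsilon+(m_3-1)n}\]
occurs properly when $p>m_3$ and $n$ is large. At the cost of a larger ordinary part, this removes from \cite[Theorem 6.11]{LMPT} the hypotheses (B) and (C), the assumptions of non-emptiness and codimension, and the requirement that $\nu_1$ be $\mu$-ordinary. Oort's conjecture on amalgamate sums \cite[Conjecture 1.1]{LMPT} allows no extra ordinary part, and we do not prove it.

\section{Notations and Preliminaries}

Except in Example \ref{Esharp}, we assume $p>m\ge2$. Implied constants depend only on $m$. We fix an algebraically closed field $k$ of infinite transcendence degree over $\Fp$, put $W=W(k)$, and regard the generic point of an $\Fp$-variety as a $k$-point.

\subsection{Cyclic covers of the projective line}
A \emph{tuple} is a list $(a(1),\dots,a(N))$ of non-zero residues modulo $m$ with sum zero. We write $+$ for concatenation. A \emph{block} is a tuple containing the entry $1$. A tuple with $N\ge3$ whose entries generate $\ZZ/m\ZZ$ is the monodromy datum of the curves $y^m=\prod(x-x_j)^{a(j)}$. We say that $x_j$ has \emph{type} $a(j)$.

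Identify the non-trivial characters of $\mu_m$ with the integers $\tau=1,\dots,m-1$. Put
\[\tau^*=m-\tau,\qquad d(\tau)=-1+\sum_j\langle\tau a(j)/m\rangle,\qquad \cf(\tau)=d(\tau^*).\]
The function $d+1$ is additive in the tuple. For a cover $C$, let $M=H^1_{\rm cris}(C)$, let $\CH=M/pM$, and let $\Fil=VM/pM$ be the space of regular differentials. Then $\Fil_\tau\subset\CH_\tau$ has dimension $\cf(\tau)$ and codimension $d(\tau)$. Frobenius maps $M_\tau$ to $M_{p\tau}$, and $M_\tau$ is dual to $M_{\tau^*}$.

Glue a point of type $1$ on a cover with datum $\delta$ to a point of type $-1$ on a cover with datum $\delta'+(1,-1)$. The result is a cover of compact type with datum $\delta+\delta'$ \cite[Section 3]{LMPT}. A \emph{tree} is a cover built from smooth covers in this way. Its deformation ring $(R,\mm)$ is a power series ring in the moduli of the components and one parameter $t$ for each node $zz'=t$.

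\subsection{Newton strata}
Let $\co$ be an orbit of multiplication by $p$ on the characters. Write $\nu_\co$ for the Newton polygon of $F^{|\co|}$ on $M_\tau$, $\tau\in\co$, viewed as a convex function. It lies on or above
\[u_\co(x)=\sum_{\tau\in\co}(x-d(\tau))^+.\]
By \cite[Theorem 1.1 and Section 3]{Ham}, the stratum $\Sh[\nu]$ has pure codimension $\length(\nu)$, and its closure consists of the points whose polygon lies on or above $\nu$. Chai's formula for the length (\cite[Theorem 7.4]{Chai}, \cite[Section 3]{Ham}) gives
\begin{equation}\label{Elength}
\length(\nu)\le\sum_\co\sum_{x\in\ZZ}\lceil\nu_\co(x)-u_\co(x)\rceil\le2\length(\nu).
\end{equation}

We also use \emph{Serre's inequality} \cite[Section 7]{Hochster}: if $A\to A'$ is a map of Noetherian rings with $A$ regular, and $\mathfrak q\subset A$ is prime, then every minimal prime of $\mathfrak qA'$ has height at most that of $\mathfrak q$.

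\subsection{Frames and Hodge--Newton decompositions}\label{Sframe}

\begin{definition}
The \emph{frame} of a tuple is the partition of each orbit into the level sets of $d$, ordered by increasing value. Fix a frame and call its parts \emph{classes}. A tuple is \emph{aligned} if it has this frame. It is \emph{weakly aligned} if $d(\tau)\le d(\tau')$ whenever the class of $\tau$ precedes that of $\tau'$. Its \emph{spread} is the largest difference of two values of $d$ on one class.
\end{definition}

Until Section \ref{Sappl}, a frame is fixed, and every datum is the sum of a weakly aligned tuple and at least two aligned blocks. So $d$ and $\cf$ are positive, and values of $d$ on different classes of an orbit differ by at least $2$. Adding $(1,-1)$ to a tuple changes neither its frame nor its spread.

If $\cc\subset\co$ is a class, so is $\cc^*$. Let $e=|\cc|$, and let $s_\cc$ be the number of characters in earlier classes of $\co$. Then $u_\co$ has sides of slopes $s_\cc$ and $s_\cc+e$. We call a polygon, or a cover with that polygon, \emph{split} if it meets these sides for every class. This is an open condition.

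\begin{lemma}\label{LHN}
For a split cover, $\bigoplus_{\tau\in\co}M_\tau$ is the direct sum of isoclinic summands with the slopes just listed, and of summands $P(\cc)$ with slopes strictly between $s_\cc$ and $s_\cc+e$. If a summand corresponds to the interval $[x,x']$ of abscissae, its Hodge filtration at $\tau$ has dimension $(x'-d(\tau))^+-(x-d(\tau))^+$.
\end{lemma}

\begin{proof}
If $\nu_\co$ meets a side of $u_\co$, then by convexity it does so in a segment whose ends are vertices of $\nu_\co$. The Hodge polygon of $F^{|\co|}$ lies between $u_\co$ and $\nu_\co$. A crystal over a perfect field decomposes at each break point of its Newton polygon which lies on its Hodge polygon \cite[Theorem 1.6.1]{Katz}. For the summand to the left of such a vertex $x$, the dimensions of the Hodge filtrations add up to $\nu_\co(x)=u_\co(x)$. Each is at least $(x-d(\tau))^+$, so equality holds.
\end{proof}

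We call $P=P(\cc)$ the \emph{piece} of $\cc$. List the characters of $\cc$ as $\tau_i$, $i\in\ZZ/e\ZZ$, in their order along the orbit, so $\tau_i\equiv p^{h_i}\tau_{i-1}$ with $h_i>0$ minimal. Put $P_i=P_{\tau_i}$. At a character outside $\cc$, Frobenius on $P$ is a bijection or $p$ times a bijection. Dividing $F^{h_i}$ by these factors of $p$ gives $\sF:P_{i-1}\to P_i$. Put $\sV=p\sF^{-1}$. Both are topologically nilpotent, and $\sV P/pP$ is the Hodge filtration.

For $\tau=\tau_i$, define $U_\tau\subset\CH_\tau$ as follows. Start with $F(\CH_{\tau_{i-1}})$ and follow the orbit to $\tau$, applying $F$ at characters of later classes and $V^{-1}$ at characters of earlier classes. Consider a split point, and let $\CH_\tau^-$ be the reduction of the summands to the left of $P$. By Lemma \ref{LHN},
\[U_\tau=\CH^-_\tau\oplus\sF P_{i-1}/pP_i,\qquad \dim U_\tau=d(\tau_{i-1}),\qquad U_\tau^\perp=U_{\tau^*}.\]
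Each intermediate subspace is in general position with respect to $\Fil$. Hence $U_\tau$ is a subbundle on the split locus, horizontal for the Gauss--Manin connection. Put
\[K_\tau=U_\tau\cap\Fil_\tau.\]
Then $K_{\tau^*}$ is dual to $\CH_\tau/(U_\tau+\Fil_\tau)=(P/(\sF P+\sV P))_i$.

If we continue around the orbit many times, applying $V^{-1}$ also at the characters of $\cc$, we reach $U_\tau^+=\CH_\tau^-\oplus P_i/pP_i$. So $U_\tau^+$ is horizontal at the generic point of any subvariety of the split locus.

\subsection{The universal deformation}\label{Sdef}
Let $C$ be a tree with split components. Choose $M=\mathcal E\oplus\mathcal F$ with both summands isotropic and $\mathcal F$ lifting $\Fil$, together with dual bases. We make these choices compatibly with the characters, the components and Lemma \ref{LHN}.

By Serre--Tate theory and Faltings' construction (\cite[Section 7]{Faltings}, \cite[Section 4]{Moonen98}), the deformation ring $R^\un$ of ${\rm Jac}(C)$ in $\Sh$ is the power series ring in the entries of the universal equivariant symmetric map $T:\mathcal F\to\mathcal E$. For the Frobenius lift which raises these entries to the $p$-th power, the crystal is the constant module, with constant Hodge filtration and Frobenius $(1+T)F$. At a point with values in a perfect field, Frobenius is $(1+[T])F$, with Teichm\"uller entries. We regard $T$ as a symmetric form on $\Fil$. Since Frobenius is horizontal, in characteristic $p$ we have
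\begin{equation}\label{EdT}
\langle\nabla\omega,\omega'\rangle\equiv-dT(\omega,\omega')\pmod{(T)^{p-1}dT}
\end{equation}
for constant sections $\omega,\omega'$ of $\Fil$.

By Lemma \ref{LHN}, $T$ maps each summand into the sum of itself and the summands to its left. So the deformed module is filtered, and its graded parts are the isoclinic summands and the pieces, deformed by the diagonal blocks of $T$. In particular, all points of $\Spec R^\un$ are split.

\section{The Gauss--Manin connection and strata of codimension one}\label{SGM}

In this section, we bound the intersection of a horizontal subspace with the Hodge filtration. We then show that each $K_\tau$ is non-zero along some divisor of smooth covers.

\begin{notation}
Fix $\tau$ and put $\alpha_j=\langle-\tau a(j)/m\rangle$. With products over the $j$ such that $\alpha_j\ne0$, let
\[w=\prod(x-x_j)^{-\alpha_j},\qquad w'=\prod(x-x_j)^{\alpha_j-1}.\]
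For these $j$, both $\alpha_j$ and $1-\alpha_j$ are units modulo $p$. The space $\Fil_\tau$ consists of the forms $\phi w\,dx$ with $\deg\phi<\cf(\tau)$, and $\Fil_{\tau^*}$ of the forms $\psi w'dx$ with $\deg\psi<d(\tau)$. We say that $\phi w\,dx$ \emph{vanishes} at $x_j$ if $\phi(x_j)=0$.
\end{notation}

We also allow $\phi$ and $\psi$ to have simple poles at these branch points. The forms then have no residues, and poles of order at most $m<p$, so they define de Rham classes. As in characteristic zero, the cup product is $\sum\res(\int\omega)\,\omega'$, and $\nabla_{\partial/\partial x_j}$ is computed by differentiating the form, provided the derivative is again of this kind. If $\omega$ is regular and vanishes at the poles of $\omega'$, we obtain
\begin{equation}\label{EKS}
\langle\omega,\omega'\rangle=0,\qquad\langle\nabla\omega,\omega'\rangle=-m\sum_j\res_{x_j}(\phi\psi ww'dx)\,dx_j.
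\end{equation}
The rational function $\phi\psi ww'$ has simple poles and vanishes at infinity, so it is determined by these residues.

\begin{lemma}\label{Lhor}
Let $D$ be an irreducible subvariety of codimension $\kappa$ in the space of smooth covers. Let $U\subset\CH_\tau$ be a horizontal subspace over its function field. Put $K=U\cap\Fil_\tau$ and $K'=U^\perp\cap\Fil_{\tau^*}$. If $0\ne\omega\in K$ vanishes at $s\ge0$ totally ramified points, then
\[\dim K'\le\kappa\qquad\text{and}\qquad s\le\kappa+\dim K-\dim K'-1.\]
\end{lemma}

\begin{proof}
Consider the forms $\omega'$ for which $\psi$ may have simple poles at these $s$ points. They form a space of dimension $d(\tau)+s$, orthogonal to $\omega$. Those orthogonal to $U$ form a subspace which contains $K'$ and has dimension at least
\[d(\tau)+s-(\dim U-1)=s+1+\dim K'-\dim K.\]
For such $\omega'$ we have $\langle\nabla\omega,\omega'\rangle=0$ along $D$. So \eqref{EKS} embeds this subspace in the conormal space of $D$, which has dimension $\kappa$.
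\end{proof}

The first assertion below is a case of Blache's theorem \cite{Blache}.

\begin{proposition}\label{Pdiv}
The generic cover is $\mu$-ordinary. If the datum is aligned, the generic point of any divisor of smooth covers is split, and its pieces have rank at most $2$ at each character.
\end{proposition}

\begin{proof}
Work at the generic point of the whole space or of a divisor. Fix an orbit $\co$ and an integer abscissa $r$. In the case of a divisor, assume that $r$ is not a value of $d$ on $\co$. By Lemma \ref{Lhor}, applied to $U$ and $U^\perp$, every horizontal $U\subset\CH_\tau$ of dimension $r$ satisfies $U\cap\Fil_\tau=0$ or $U+\Fil_\tau=\CH_\tau$.

Start from any $r$-dimensional subspace $U$ with one of these two properties. Replace it by $F(U)$ in the first case and by $V^{-1}(U)$ in the second. The new subspace has dimension $r$. It is horizontal, because Frobenius pullbacks are horizontal, so we can continue forever.

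Now lift $U$ to a direct summand $\tilde U$ of $M_\tau$. The saturation of $F\tilde U$ lifts the next subspace, and contains $F\tilde U$ with colength $\dim(U\cap\Fil_\tau)=(r-d(\tau))^+$. So for every $n$, the map $\bigwedge^rF^{n|\co|}$ sends a fixed primitive vector to $p^{nu_\co(r)}$ times a primitive vector. Hence $\nu_\co(r)=u_\co(r)$. For the second assertion, take $r=d(\tau)\pm1$.
\end{proof}

\begin{proposition}\label{Pzero}
For an aligned datum and any $\tau$, there is an irreducible divisor of smooth covers at whose generic point $K_\tau\ne0$.
\end{proposition}

\begin{proof}
Suppose not. Then $U=U_\tau$ is a horizontal complement to $\Fil_\tau$ on the whole split locus, since the failure of this is the vanishing of a determinant. By Proposition \ref{Pdiv}, the complement of the split locus has codimension at least $2$.

Move a totally ramified point to infinity, denote its exponent by $\alpha_\infty$, and omit it from sums and products. Put $f=\cf(\tau)$ and $\partial_j=\partial/\partial x_j$. There are unique monic polynomials
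\[\phi=x^f+\phi_1x^{f-1}+\cdots,\qquad\psi=x^{d(\tau)}+\cdots\]
such that $\omega=\phi w\,dx$ has class in $U$ and $\omega'=\psi w'dx$ has class in $U^\perp$.

We first show that $\phi_1$ is a linear form in the $x_j$. The conjugate filtration shows that $\nabla$ has nilpotent $p$-curvature. So $\det(\CH_\tau/U)$ has $p$-curvature zero. The base is open in an affine space, so by Cartier descent this line bundle has a horizontal generator. It is also generated by $\bigwedge_{l<f}x^lw\,dx$. The ratio of the two is a unit, hence a constant times $\prod_{i<j}(x_i-x_j)^{n_{ij}}$.

Therefore $\vartheta=\sum x_j^2\partial_j$ acts on the basis $x^lw\,dx$ of $\CH_\tau/U$ by a matrix of trace $\sum n_{ij}(x_i+x_j)$. On the other hand,
\[\vartheta(x^lw)+\partial_x(x^{l+2}w)=\Big(\big(l+2-\sum\alpha_j\big)x-\sum\alpha_jx_j\Big)x^lw.\]
Since $\sum\alpha_j=f+1-\alpha_\infty$, the trace is also $-f\sum\alpha_jx_j-\alpha_\infty\phi_1$. So $\phi_1$ is linear, and $\epsilon_j=\partial_j\phi_1+\alpha_j$ is a constant.

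At infinity, $\partial_j\omega$ begins with $\epsilon_jx^{\alpha_\infty-2}dx$, and $\omega'$ begins with $x^{-\alpha_\infty}dx$. The residues at $x_j$ and at infinity in the identity $\langle\partial_j\omega,\omega'\rangle=0$ give $\res_{x_j}(\phi\psi ww'dx)=\epsilon_j/(1-\alpha_\infty)$. With indices restricted to the points of non-zero exponent, this says
\[(1-\alpha_\infty)\,\phi\psi=\sum_j\epsilon_j\prod_{i\ne j}(x-x_i).\]

Suppose all these $\epsilon_j$ are non-zero. In the variables $x-x_j$, the right side defines the image of a hyperplane under coordinatewise inversion, so it is irreducible. By Gauss's lemma, it is irreducible over the field of rational functions in the $x_j$. This is absurd, as $\phi$ and $\psi$ have positive degree.

So some $\epsilon_j=0$. Then $x_j$ is a simple root of $\phi\psi$, because $\sum_{i\ne j}\epsilon_i/(x_j-x_i)\ne0$. If it is a root of $\phi$, then $\partial_j\omega$ is regular, and it is non-zero since $1-\alpha_j\ne0$. This contradicts $U\cap\Fil_\tau=0$. If it is a root of $\psi$, then $\partial_j\omega'$ contradicts $U^\perp\cap\Fil_{\tau^*}=0$ in the same way.
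\end{proof}

\section{Presentations of Dieudonn\'e modules}\label{Spres}

In this section, we fix a class $\cc$ and describe the deformations of its piece by a matrix. We refer to the elements of $\ZZ/e\ZZ$ as vertices.

\subsection{The ring and its valuations}
For a perfect $k$-algebra $A$, let $\Lambda=\Lambda(A)$ be generated over $\prod_iW(A)\varepsilon_i$ by $\sF$ and $\sV$, with relations
\[\sF\sV=\sV\sF=p,\qquad\sF\,y\varepsilon_{i-1}=\sigma^{h_i}(y)\varepsilon_i\sF,\qquad y\varepsilon_{i-1}\sV=\sV\sigma^{h_i}(y)\varepsilon_i,\]
and completed along $(\sF,\sV)$. The \emph{monomial} $b=\varepsilon_i\sF^r\sV^s$ goes from $i$ to $i'=i-r+s$. Its \emph{height} is the integer $h(b)$ with $by=\sigma^{h(b)}(y)b$. Thus $\tau_i\equiv p^{h(b)}\tau_{i'}\bmod m$.

The rows and columns of our matrices are placed at vertices, and entries lie in the corresponding $\varepsilon_i\Lambda\varepsilon_{i'}$. Rows represent relations and columns represent generators. A matrix has a unique expansion $\Phi=\sum_b[\Phi_b]b$. The $\Phi_{\varepsilon_i}$ are its \emph{constant terms}.

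If $\cc=\cc^*$, write $\tau_{i^*}=\tau_i^*$. There is then an anti-involution $*$ of $\Lambda$ which fixes $W(A)$ and exchanges $\sF$ with $\sV$ and $\varepsilon_i$ with $\varepsilon_{i^*}$. A matrix is \emph{hermitian} if it equals its $*$-transpose. This means that $\Phi_{b^*}=\sigma^{-h(b)}(\Phi_b)^t$ for all $b$.

Let $A$ be an algebraically closed field and let $0<\lambda<1$. Put
\[v_\lambda(\varepsilon_i\sF^r\sV^s)=r\lambda+s(1-\lambda),\]
and extend $v_\lambda$ to $\Lambda$ as the minimum over the monomials present. This embeds $\varepsilon_0\Lambda\varepsilon_0$ in the completed skew field of fractions of $W(A)[\sF^e]$ for a Gauss valuation.

Given a square matrix $\Phi$, multiply its rows and columns by powers of $\sF$ to move them to the vertex $0$. Let $\CN_\lambda(\Phi)$ be the valuation of the Dieudonn\'e determinant of the result, minus the valuations of the multipliers. It is additive on products and zero on matrices invertible over $\Lambda$. Gaussian elimination, with pivots of least valuation, shows that the entries of $\Phi^{-1}$ have valuation at least $-\CN_\lambda(\Phi)$. Hence
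\begin{equation}\label{Ecut}
v_\lambda(\Phi'-\Phi)>\CN_\lambda(\Phi)\quad\Longrightarrow\quad\CN_\lambda(\Phi')=\CN_\lambda(\Phi).
\end{equation}

Let $Q=\bigoplus Q_i$ be finite free over $W(A)$, with operators $\sF,\sV$ as above. Let $d_i=\dim(Q/\sV Q)_i$, and let $\bar\nu$ be the Newton polygon of $\sF^e$ on $Q_0$. Put
\begin{equation}\label{ENQ}
\CN_\lambda(Q)=\min_x\big(\bar\nu(x)-e\lambda x\big)+\lambda\sum_id_i.
\end{equation}
If $Q$ is a piece, or a deformed piece, of a module with polygon $\nu$, then by Lemma \ref{LHN} this equals
\[\CN_\lambda(\nu,\cc):=\min_x\big(\nu_\co(x)-(s_\cc+e\lambda)x\big)+\sum_{\tau\text{ earlier than }\cc}d(\tau)+\lambda\sum_{\tau\in\cc}d(\tau).\]
A convex function is determined by its Legendre transform. So the functions $\CN_\lambda(\nu,\cc)$, for one class from each pair $\{\cc,\cc^*\}$, determine $\nu$. Larger functions correspond to higher polygons.

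\subsection{The matrix of the universal deformation}

\begin{proposition}\label{Ppres}
Let $C$ be a tree with split components. If $\cc=\{m/2\}$, assume that the piece of each component has rank at most $2$. Choose bases of the $K_\tau$, with each vector supported on one component. For a suitable splitting in Section \ref{Sdef}, there is a square matrix $\Phi$ over $\Lambda((R^\un)^{\rm perf})$ with the following properties.
\begin{enumerate}
\item Its rows at $i$ are indexed by the basis of $K_{\tau_i}$, and its columns at $i$ by that of $K_{\tau_i^*}$. It is hermitian if $\cc=\cc^*$.
\item At a point with polygon $\nu$, we have $\CN_\lambda(\Phi)=\CN_\lambda(\nu,\cc)$.
\item At the closed point, $\Phi$ is the direct sum of minimal presentations of the pieces of the components.
\item For $\tau=\tau_i$, the constant term $H_\tau=\Phi_{\varepsilon_i}$ has entries in $R^\un$ and presents $\CH_\tau/(U_\tau+\Fil_\tau)$. It is the restriction to $K_\tau\times K_{\tau^*}$ of $T_i(1+J_iT_i)^{-1}$. Here $T_i$ is the block of $T$ on $P_i$, and $J_i$ is a constant matrix which preserves the components.
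\end{enumerate}
\end{proposition}

\begin{proof}
We make all choices one component at a time. Let $\bq_i$ and $\bff_i$ be the bases of $\mathcal E\cap P_i$ and $\mathcal F\cap P_i$. Then $\bq_i'=\sF\bq_{i-1}$ and $\bff'_i=\sV^{-1}\bff_{i-1}$ form a second basis of $P_i$.

Choose a list $\by_i$ of elements of $P_i$, and expressions for $\bq_i$ and $\bff_i'$ in terms of it. Take a basis of the $W$-linear relations among $\by_i,\bq_i',\bff_i$, and substitute
\[\bq_i'\mapsto\sF\bq_{i-1},\qquad\bff_i\mapsto\sV\bff'_{i+1}+[T_i]\bq_i.\]
This gives a matrix $\tilde\Phi$ of relations satisfied by the elements $(1+[T])\by_i$ of the deformed piece. Other choices alter $\tilde\Phi$ by invertible row and column operations and by identity blocks.

Suppose that each $\by_i$ is a basis of $P_i$. Then there is one row for each element of $\bq'_i$ and of $\bff_i$, so $\tilde\Phi$ is square. These relations determine $\sF$ and $\sV$ on the basis, so at the closed point $\tilde\Phi$ presents $P$. Multiplying the rows of the second kind by $\sF$ gives the usual presentation of the isocrystal, which expresses $\sF\by_{i-1}$ in terms of $\by_i$. By Dieudonn\'e--Manin, that presentation has $\CN_\lambda=\sum\min(e\lambda,\varsigma)$, where $\varsigma$ runs over the slopes of $\sF^e$. Subtracting $\lambda$ for each multiplied row gives \eqref{ENQ}. So (2) holds for $\tilde\Phi$.

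Suppose $\cc=\cc^*\ne\{m/2\}$. From each pair of vertices $\{i,i^*\}$, select one, say $i$. Let $\by_i$ be a basis and let $\by_{i^*}=(\bq_{i^*},\bff'_{i^*})$. The primed and unprimed bases have the same Gram matrices. Summing over dual vectors, we get
\[\bff_i'\otimes\bq'_{i^*}+\bq_i\otimes\bff_{i^*}=\bq'_i\otimes\bff'_{i^*}+\bff_i\otimes\bq_{i^*}.\]
As relations at $i^*$, take the coefficients of the basis $\by_i$ in this identity. Then $\tilde\Phi$ is the matrix, in the generators $\by$, of
\begin{multline*}
\sum_{\text{all }i}\big(\bff'_{i^*}\otimes\sF\bq_{i-1}+\bq_{i^*}\otimes\sV\bff'_{i+1}+\bq_{i^*}\otimes[T_i]\bq_i\big)\\
-\sum_{\text{selected }i}\big(\bff'_{i^*}\otimes\bq'_i+\bq'_i\otimes\bff'_{i^*}+\bq_{i^*}\otimes\bff_i+\bff_i\otimes\bq_{i^*}\big).
\end{multline*}
This is hermitian, since $T_{i^*}=T_i^t$.

If $\cc=\{m/2\}$, each non-zero summand of $P$ is the module of a supersingular elliptic curve. We may then take $\bff=\sV\bq=-\sF\bq$ and $\by=\bq$. This gives the hermitian matrix $\sF+\sV+[T]$.

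In every case, the constant term at $i$ presents the quotient of $P_i$ by $\bq'_i$ and $\bff_i-T_i\bq_i$. At the closed point, its left kernel is $K_{\tau_i}$ and its right kernel is $K_{\tau_i^*}$. Choose complements to these kernels, dually at $i$ and $i^*$ in the hermitian case. Let $\Phi$ be the Schur complement of the resulting invertible block of $\tilde\Phi$. It has all the stated properties.
\end{proof}

\subsection{General matrices}\label{Sgeneral}
Consider square matrices $\Psi$ with $r_i$ rows and $g_i$ columns at $i$, where $r_ig_i=0$ for all $i$. Let $\lambda$ be irrational, and let $b(i,i')$ be the monomial of least valuation from a row vertex $i$ to a column vertex $i'$. It is a power of $\sF$ or of $\sV$, of degree between $1$ and $e-1$. Let $\mathcal T_\lambda$ be the minimum of $\sum v_\lambda(b(i,i'))$ over the bijections from rows to columns.

The dual of this assignment problem has an optimal solution whose tight constraints form a connected graph. Following a spanning tree, we find Laurent monomials $\theta_i$ from a fixed vertex $i_0$ to $i$, and $\theta'_{i'}$ from $i'$ to $i_0$, such that
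\[v_\lambda(\theta_i\,b(i,i')\,\theta'_{i'})\ge0,\]
with equality along an optimal bijection. Call $(i,i')$ \emph{tight} if equality holds. The product is then $\varepsilon_{i_0}$, since $\lambda$ is irrational.

Let $\Delta_\lambda(\Psi)$ be the determinant of the matrix whose $(i,i')$ block is $\sigma^{h(\theta_i)}(\Psi_{b(i,i')})$ for tight pairs and zero otherwise. If $\Delta_\lambda(\Psi)\ne0$, then $\CN_\lambda(\Psi)=\mathcal T_\lambda$. Only finitely many functions $\Delta_\lambda$ arise. We call $\Psi$ \emph{general} if none of them vanishes on it.

Let $I\subset\Lambda$ be an ideal spanned by all but finitely many monomials and containing no $\varepsilon_i$. The coefficients identify matrices modulo $I$ with the points of a perfect affine space.

\begin{lemma}\label{Lrigid}
Modulo $I$, all general matrices lie in one open orbit for the action $\Psi\mapsto X\Psi Y^{-1}$ of pairs of invertible matrices. If $\cc=\cc^*$, all general hermitian matrices lie in one orbit for $\Psi\mapsto X\Psi X^*$, which is open among hermitian matrices.
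\end{lemma}

\begin{proof}
Let $\Psi$ be general, with cokernel $Q$. As $\lambda\to0$, we have $\CN_\lambda(\Psi)=\mathcal T_\lambda\to0$ and $v_\lambda(\sV)\to1$. By the bound on $\Psi^{-1}$, the matrix $\Psi$ is injective modulo $\sV$. So $\sV$ is injective on $Q$, and $Q/\sV Q$ has finite length. Its dimensions satisfy $d_i-d_{i-1}=g_i-r_i$. Letting $\lambda\to1$ shows likewise that $\sF$ is injective with cokernel of finite length. Thus $Q$ is finite free over the Witt vectors, and $\sF,\sV$ are topologically nilpotent on it.

The matrix $\Psi$ has no constant terms, so it is a minimal presentation of $Q$. Minimal presentations are unique up to the stated action. The proof of Proposition \ref{Ppres} therefore gives $\CN_\lambda(Q)=\mathcal T_\lambda$.

For an integer $x$, send $d_i-x$ units from $i+1$ to $i$, for every $i$. This flow carries the rows to the columns. Decomposing it into paths gives
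\[\mathcal T_\lambda\le\sum_i\big(\lambda(d_i-x)^++(1-\lambda)(x-d_i)^+\big)=\sum_i(x-d_i)^+-e\lambda x+\lambda\sum_id_i.\]
Comparing with \eqref{ENQ}, the polygon of $Q$ equals its lower bound $\sum(x-d_i)^+$. So $Q$ is $\mu$-ordinary, and its isomorphism class is determined by its rank and the $d_i$ \cite[Theorem 1.3.7]{Moonen04}. Since the slopes $0$ and $e$ do not occur, $\min d_i=0$ and $\max d_i$ is the rank. Hence $Q$ does not depend on $\Psi$, and the first assertion follows.

The stabilizer of $\Psi$ is open in the kernel of the additive map $(X,Y)\mapsto X\Psi-\Psi Y$. By counting dimensions, this map is surjective. If $\Psi$ is hermitian, averaging shows that $Z\mapsto Z\Psi+\Psi Z^*$ surjects onto the hermitian matrices. The Cayley transform $X=(1+Z)^{-1}(1-Z)$ identifies its kernel near $0$ with the stabilizer $\{X\Psi X^*=\Psi\}$ near $1$. So the hermitian orbit is open. An irreducible space has at most one open orbit.
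\end{proof}

\section{Clutching morphisms}\label{Sclutch}

In this section, we construct the components of the tree used in the main theorem. We pull back $T$ and $H_\tau$ along $R^\un\to R$.

\subsection{The expansion at a node}
Let $zz'=t$ be a node of a tree with split components, in equivariant coordinates. At this node, a regular differential of character $\tau$ on one branch begins with a multiple of $z^ldz/z$. Here $l=\tau$ for type $1$ and $l=m-\tau$ for type $-1$. We call the coefficient its \emph{value} at the node.

\begin{lemma}\label{Lnode}
Let $\omega\in\Fil_\tau$ and $\omega'\in\Fil_{\tau^*}$ each be supported on one component. Let $l$ be as above, for the side of the node containing $\omega$.
\begin{enumerate}
\item If $\omega,\omega'$ lie on the same side, then $T(\omega,\omega')$ involves only powers of $t^m$.
\item If they lie on opposite sides, then $T(\omega,\omega')\in t^lR$.
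\item If they lie on the two components through the node, with values $v$ and $v'$, then $t^{-l}T(\omega,\omega')\equiv\pm vv'/l\bmod\mm$. The sign does not depend on $\tau$.
\end{enumerate}
The same statements hold for the entries of $H_\tau$.
\end{lemma}

\begin{proof}
Let $\zeta\in\mu_m$ act on the side not containing $\omega$, and trivially on the other side. This automorphism of the tree acts on $R$ by $t\mapsto\zeta t$, and we may choose the other parameters invariant. It acts on $T$ by conjugation. This proves (1) and (2).

For (3), restrict to the standard smoothing over $k[[t]]$. The Kodaira--Spencer class of $t\partial_t$ is represented by $z\partial_z$. So $\langle\nabla_{t\partial_t}\omega,\omega'\rangle$ is, up to sign, the coefficient of $z^0$ in $\omega\omega'/(dz/z)^2$. Write
\[\omega=\sum_{n\ge1}(a_nz^n+b_nz'^n)\frac{dz}z,\qquad\omega'=\sum_{n\ge1}(a'_nz'^n+b'_nz^n)\frac{dz'}{z'}.\]
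That coefficient is $-\sum(a_na'_n+b_nb'_n)t^n$. The $\mu_m$-action gives $a_n=0$ unless $n\equiv l$, and $b_n=0$ unless $n\equiv-l$. Since $\omega$ is invariant under the automorphism above, $t^l$ divides each $b_n$. So the coefficient is $-vv't^l$ modulo $t^{l+1}$. Now apply \eqref{EdT}, noting that $l<p$.

The last assertion follows from Proposition \ref{Ppres}(4).
\end{proof}

\subsection{The tails}

\begin{definition}
Let $S=S^*$ be a non-empty subset of $\cc\cup\cc^*$. An \emph{$S$-curve} is a smooth split cover with aligned datum such that:
\begin{enumerate}
\item its pieces have rank at most $2$, and $K_\tau\ne0$ exactly when $\tau\in S$;
\item the functions $H_\tau$, $\tau\in S/*$, have independent differentials, and the cover is the generic point of a component of their zero locus.
\end{enumerate}
A totally ramified point is \emph{good} if no generator of a line $\Fil\cap(P_i/pP_i)$ vanishes there.
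\end{definition}

A non-zero piece has a generator, so an $S$-curve has non-zero pieces only at $\cc$ and $\cc^*$. By Lemma \ref{Lhor} applied to the $U_\tau^+$, at most $(m-1)|S/*|$ totally ramified points fail to be good.

\begin{proposition}\label{Ptail}
There is an integer $n_1=O(1)$ such that, for every $S$ as above, every sum of at least $n_1$ aligned blocks is the datum of an $S$-curve with a good point of type $1$.
\end{proposition}

\begin{proof}
Each block supplies a point of type $1$. By the remark above, it suffices to construct $S$-curves.

\smallskip\noindent\textbf{The case $S=\{\tau,\tau^*\}$.}
Write the datum as $\delta_0+\delta_1$, with at least two blocks in each summand. Let $C_0$ and $C_1$ be generic points of divisors as in Proposition \ref{Pzero}, for the data $\delta_0$ and $\delta_1+(1,-1)$, and glue them. Let $S_j\supset S$ be the set of $\rho$ with $K_\rho(C_j)\ne0$. By Lemma \ref{Lhor}, each of these spaces is a line, with a generator of value $1$ at the node.

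Put $A_j=(H_\tau)_{jj}$. For $\rho\in S_j$, the restriction of $(H_\rho)_{jj}$ to $t=0$ vanishes on the divisor through $C_j$. By \eqref{EKS}, its derivative with respect to the glued branch point is non-zero and independent of $\rho$. So $A_0,A_1,t$ are part of a regular system of parameters, and
\[(H_\rho)_{jj}\in A_j(1+\mm)+t^mR.\]
For $\rho\in S_0\cap S_1$, Lemma \ref{Lnode} now gives
\[\det H_\rho\in A_0A_1(1+\mm)\pm t^m\Big(\frac1{\rho(m-\rho)}+\mm\Big),\]
with a sign independent of $\rho$.

Work modulo $\det H_\tau$, so that $A_0A_1$ is a unit times $t^m$. Let $\rho\notin S$. Then
\[\tau(m-\tau)-\rho(m-\rho)=(\tau-\rho)(m-\tau-\rho)\]
is prime to $p$. So if $\rho\in S_0\cap S_1$, then $\det H_\rho$ is a unit times $t^m$. If $\rho$ lies in only one $S_j$, then $H_\rho$ is a unit times $A_j$. A generic point of $\det H_\tau=0$ has $t\ne0$. It is therefore smooth, and $K_\rho\ne0$ there exactly when $\rho\in S$. By Proposition \ref{Pdiv} and \eqref{EKS}, it is an $S$-curve.

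\smallskip\noindent\textbf{The inductive step.}
Write $S=S_0\sqcup S_1$ with $S_1=\{\tau,\tau^*\}$. Write the datum as $\delta_0+\dots+\delta_m$, with enough blocks in each summand. Let $C_0$ be an $S_0$-curve for $\delta_0$, and let $C_1$ be an $S_1$-curve for $\delta_1+m(1,-1)$. One of the $m$ added points of type $-1$ on $C_1$ is good. Glue it to a good point of type $1$ on $C_0$, with node parameter $t$. At the other $m-1$, attach generic covers with data $\delta_2,\dots,\delta_m$. The pieces of these covers are zero.

The functions $H_\rho$, $\rho\in S/*$, and the node parameters are part of a regular system of parameters. Let $C$ be the generic point of the zero locus of these $H_\rho$. It remains to show that the pieces of $C$ have rank at most $2$.

The deformed piece $P$ has rank $4$. On both components, choose $\bq_i$ outside $\sF P$. Then $\sF:(P/\sV P)_{i-1}\to(P/\sV P)_i$ has a $2\times2$ matrix $B_i=\beta_i+\beta_i'T_i$, where $\beta_i,\beta'_i$ are constant diagonal matrices and $\beta'_i$ is invertible. The $j$-th entry of $\beta_i$ vanishes exactly when $\tau_i\in S_j$. At $C$, the matrix $B_i$ has rank one if $\tau_i\in S$ and is invertible otherwise.

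Let $\tau_i$ and $\tau_{i'}$ be consecutive members of $S$ along $\cc$. Consider the twisted product $\sigma^h(B_i)\cdots B_{i'}$ which represents the corresponding power of $\sF$. Only its last factor is untwisted. If both characters lie in the same $S_j$, one diagonal entry of the product is a unit. Otherwise, say $\tau_i\in S_0$ and $\tau_{i'}\in S_1$. Modulo $t^p$, the $(1,0)$ entry of the product is a unit times $(T_{i'})_{10}$. By Lemma \ref{Lnode}(3), it is a unit times $t^l$ with $l<p$.

In each case the product is non-zero at $C$. Hence $\sF$ is not nilpotent on $P/\sV P$, and $P$ has the slope $0$. The same argument for $\cc^*$ shows that $P$ has the slope $e$. So the piece of $C$ has rank at most $2$.
\end{proof}

\subsection{The central curve}
Let $\delta$ be the sum of a weakly aligned tuple of spread at most $L$ and at least $m(L+1)n_1+2$ aligned blocks. In each class $\cc$, choose a character $\tau_\cc$ at which $d$ is maximal. Let $\Theta$ be the set of these characters, and let $\Theta/*$ contain one representative for each pair $\{\tau,\tau^*\}$ meeting $\Theta$, chosen in $\Theta$.

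\begin{proposition}\label{Pcore}
There is a smooth split cover $C_0$ with datum $\delta$ such that:
\begin{enumerate}
\item $\dim K_\tau=1$ for $\tau\in\Theta$, and one of $K_\tau,K_{\tau^*}$ is zero for $\tau\notin\Theta\cup\Theta^*$;
\item every $K_\tau$ has dimension at most $L+1$, and for even $m$ the piece of $\{m/2\}$ has rank $2$;
\item the entries of the $H_\tau$, $\tau\in\Theta/*$, cut out a locus whose codimension is their number;
\item a non-zero element of any $K_\tau$ vanishes at no more than $s_0=(m+1)(L+1)$ totally ramified points.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\tau=\tau_i\in\Theta$, put $g_\tau=d(\tau_i)-d(\tau_{i-1})\in[0,L]$. For each $\tau\in\Theta/*$, replace $g_\tau+1$ groups of $n_1$ blocks in $\delta$ by copies of $(1,-1)$. Let $C$ be the generic cover with the new datum. At the new points of type $-1$, attach $\{\tau,\tau^*\}$-curves with the removed data, by good points.

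By Lemma \ref{Lhor}, one of $K_\tau(C)$ and $K_{\tau^*}(C)$ is zero for every $\tau$. For $\tau\in\Theta$, we have $K_\tau(C)=0$ and $\dim K_{\tau^*}(C)=g_\tau$, and evaluation at any $g_\tau$ totally ramified points is injective on $K_{\tau^*}(C)$.

So for $\tau\in\Theta/*$, the matrix $H=H_\tau$ has one row for each of the $g_\tau+1$ curves attached for $\tau$. It has one column for each of them, and $g_\tau$ further columns belonging to $C$. In those further columns, divide the $j$-th row by $t_j^\tau$. By Lemma \ref{Lnode}, the signed maximal minors $\Delta_j$ of the resulting matrix are units.

Where the node parameters are non-zero, the left kernel of $H$ therefore has dimension at most one. It is non-zero exactly when, for every $l$,
\[H_{ll}=-\Delta_l^{-1}\sum_{j\ne l}\Delta_j\,t_l^\tau t_j^{-\tau}H_{jl}.\]
The right side lies in $t_l^mR$, since $H_{jl}\in t_j^\tau t_l^{m-\tau}R$. So these equations, for all $\tau$ and $l$, are part of a regular system of parameters together with the node parameters.

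Let $C_0$ be the generic point of their zero locus. It is smooth, and the locus has codimension $\sum(g_\tau+1)\le m(L+1)$. This gives (1)--(3), and (4) follows from Lemma \ref{Lhor}.
\end{proof}

\section{The Torelli locus and Newton strata of bounded codimension}\label{Smain}

In this section, we prove the main result.

\begin{theorem}\label{Tmain}
There is a constant $C_m$, depending only on $m$, with the following property. Let $p>m$ and fix a frame. Let $\gamma$ be the sum of a weakly aligned tuple, possibly empty, of spread at most $L$, and of $n$ aligned blocks. If $c\ge1$ and $n\ge C_m(L+1)^5c$, then every $\nu\in B(\gamma)$ with $\length(\nu)\le c$ occurs properly for $\gamma$.
\end{theorem}

Choose one class $\cc$ from each pair $\{\cc,\cc^*\}$. The constructions below are made for all the chosen classes at once, and we often omit $\cc$ from the notation.

\subsection{Truncation}
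The sides of $u$ which separate classes have length at least $n>2c$. By \eqref{Elength}, $\nu$ is split. Let $I\subset\Lambda$ be the ideal spanned by the monomials $b$ with
\[v_\lambda(b)>\CN_\lambda(\nu,\cc)\quad\text{for all }\lambda\in(0,1).\]
If $\cc=\cc^*$, then $I$ is stable under $*$, by the symmetry of $\nu$. By \eqref{Ecut}, the condition that $\CN_\lambda(\Psi)=\CN_\lambda(\nu,\cc)$ for all $\lambda$ depends only on $\Psi$ modulo $I$.

There are $O(c+L^2)$ monomials outside $I$. Indeed, write $\CN_\lambda(\nu,\cc)$ in the form \eqref{ENQ}, using the part of $\nu$ with slopes strictly between $s_\cc$ and $s_\cc+e$. By \eqref{Elength}, this part has width $O(c+L)$. If $\varepsilon_i\sF^r\sV^s\notin I$, then $x=(s-r+\sum d_i)/e$ lies in the domain of $\bar\nu$, and
\[\big(ex-\textstyle\sum d_i\big)^+\le s\le\bar\nu(x).\]
The left side differs from $\sum(x-d_i)^+$ by at most $eL$, and only on an interval of length $L$. The count now follows from \eqref{Elength}.

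\subsection{The tree}\label{Stree}
Let $r$ be an integer, specified below. For each chosen class, replace $r$ groups of $n_1$ blocks in $\gamma$ by copies of $(1,-1)$. Let $C_0$ be given by Proposition \ref{Pcore} for the resulting datum. It has $r$ marked points $x_j$ of type $-1$ for each chosen class.

Let $\iota$ and $\iota'$ be the vertices with $\tau_\iota=\tau_\cc$ and $\tau_{\iota'}=(\tau_{\cc^*})^*$. The matrix of Proposition \ref{Ppres} for $C_0$ has exactly one row at $\iota$ and exactly one column at $\iota'$. We call these the \emph{distinguished} row and column. For a matrix $\Psi$ of this format, let $\Psi^\circ$ be obtained by deleting them. By Proposition \ref{Pcore}(1), $\Psi^\circ$ has a format of the kind considered in Section \ref{Sgeneral}. It is empty if $\cc=\{m/2\}$.

Call a monomial of positive degree
\begin{itemize}
\item \emph{bound} if it is not in $I$ and it starts at $\iota$ or ends at $\iota'$;
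\item \emph{free} if it is a power of $\sF$ or $\sV$ of degree less than $e$ which neither starts at $\iota$ nor ends at $\iota'$.
\end{itemize}
Let $D=O((L+1)^3c)$ bound the total number of entries of the $\Psi_b$, for $b$ bound or free. Let $D_0=O((L+1)^2)$ bound this number for free $b$. These bounds do not depend on $r$, and we take
\[r=2D(D_0+1)+2s_0+1=O((L+1)^5c).\]
If $C_m$ is large, there are enough blocks for the construction.

For a monomial $b$ from $i$ to $i'$, define a matrix of rank at most one by
\[E_{b,j}=\big(\omega(x_j)\,\omega'(x_j)^{p^{h(b)}}\big)_{\omega,\omega'},\]
where $\omega$ and $\omega'$ run through the bases of $K_{\tau_i}(C_0)$ and $K_{\tau_{i'}^*}(C_0)$. If $b$ is bound, this is a single row or column. By Proposition \ref{Pcore}(4), any $2s_0+1$ of the $E_{b,j}$ then span the whole space of such matrices.

If deleting at most $2D$ indices $j$ lowers the span of the $E_{b,j}$ for some free $b$, delete them, and repeat. This happens at most $D_0$ times. We are left with a set $J$ of at least $2D+2s_0+1$ indices. For each bound or free $b$, the space
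\[\mathcal L_b={\rm span}\{E_{b,j}:j\in J\}\]
is unchanged by deleting any $2D$ elements of $J$.

For $j\in J$, attach at $x_j$ a $(\cc\cup\cc^*)$-curve, by a good point. We call these curves the \emph{tails}. At the other marked points attach generic covers. Using the removed groups of blocks as their data, we obtain a tree with datum $\gamma$. Let $R$ and $R^\un$ be its deformation rings, and let $\Phi$ be its matrix for $\cc$.

Each tail $j\in J$ contributes one row and one column to $\Phi$ at each vertex $i$. Let $A_{j,i}$ be the corresponding diagonal entry of $H_{\tau_i}$. If $\cc=\cc^*$, then $A_{j,i}=A_{j,i^*}$, and we count these as one function. The $A_{j,i}$ and the node parameters are part of a regular system of parameters of $R$.

On the piece of a tail, $\sF$ kills $P/\sV P$ and $\sV$ kills $P/\sF P$. By Proposition \ref{Ppres}(3), the coefficients of $\sF$ and of $\sV$ in the diagonal block of a tail are therefore units.

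Where the block of $\Phi$ formed by all the tails is invertible, let $\Psi$ be its Schur complement. It has the format of $C_0$, it is hermitian if $\Phi$ is, and $\CN_\lambda(\Psi)=\CN_\lambda(\Phi)$.

\subsection{The leading terms}
For every tail, substitute
\begin{equation}\label{Esub}
t_j=\varpi^2\xi_j,\qquad A_{j,i}=\varpi^{2m-1}\eta_{j,i}.
\end{equation}
Fix a point $(\xi^0,\eta^0)$ with coordinates in $k^\times$, to be chosen below. Let $R'$ be the power series ring in $\varpi$, the $\xi_j-\xi_j^0$, the $\eta_{j,i}-\eta^0_{j,i}$, and the remaining parameters of $R$. Then \eqref{Esub} defines a local map $R\to R'$. Let $\mathfrak n$ be the radical ideal of $R'^{\,\rm perf}$ generated by $\varpi$ and those remaining parameters.

Let $b=\varepsilon_i\sF^r\sV^s$ have positive degree and end at $i'$. Let $b_0=\varepsilon_i,b_1,\dots,b_{r+s}=b$ be the initial segments of the word $\sF^r\sV^s$, and let $b_l$ end at $i_l$. Put
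\[\chi_b(\xi,\eta)=\xi^{(m-\tau_i)+\tau_{i'}p^{h(b)}}\prod_{l=0}^{r+s}\eta_{i_l}^{-p^{h(b_l)}}\]
and
\[\pi(b)=(2m-1)\sum_{l=0}^{r+s}p^{h(b_l)}-2(m-\tau_i)-2\tau_{i'}p^{h(b)}.\]
Then $0<\pi(b)<\pi(pb)$.

\begin{lemma}\label{Llead}
The matrix $\Psi$ is defined over $R'[1/\varpi]^{\rm perf}$. Its constant terms lie in $R'$ and agree modulo $\varpi$ with those of the $C_0$-block of $\Phi$. For $b$ of positive degree, $\varpi^{\pi(b)}\Psi_b$ has entries in $R'^{\,\rm perf}$, and
\begin{equation}\label{Elead}
\varpi^{\pi(b)}\Psi_b\equiv\sum_{j\in J}c_{b,j}\,\chi_b(\xi_j,\eta_j)\,E_{b,j}\pmod{\mathfrak n},
\end{equation}
with constants $c_{b,j}\in k^\times$ independent of $(\xi^0,\eta^0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lnode}, the constant terms of $\Phi$ at $i$ have $\varpi$-adic order at least
\begin{itemize}
\item $2(m-\tau_i)$ from a row of $C_0$ to a column of a tail;
\item $2\tau_i$ from a row of a tail to a column of $C_0$;
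\item $2m$ between two different tails.
\end{itemize}
All other coefficients of $\Phi$ are integral. Since the $A_{j,i}$ have order $2m-1$, the block of the tails is invertible over $R'[1/\varpi]^{\rm perf}$. Expand its inverse as a geometric series around the diagonal matrix $([A_{j,i}])$.

The difference between $\Psi$ and the $C_0$-block of $\Phi$ becomes a signed sum over paths. A path leaves $C_0$, moves among the tails, and returns to $C_0$. Each step is one term $[y]b'$ of an entry of $\Phi$, and a factor $[A_{j,i}^{-1}]$ stands between consecutive steps. Move all scalars to the left. A scalar which passes a monomial of height $h$ is raised to the power $p^h$.

A step of degree zero between two tails, together with the next factor $A_{j,i}^{-1}$, has positive order. So the series converges, and we may discard such steps when bounding the order from below. A path of total degree zero has order at least $2m-(2m-1)=1$. This proves the assertion on constant terms.

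Now let a path have total monomial $b$ of positive degree. Its steps of positive degree form a factorization of $b$. Each interior break of the factorization, at height $h$, contributes $-(2m-1)p^h$ to the order. If the first step has degree zero, it contributes together with the next factor at least
\[2(m-\tau_i)-(2m-1)<0.\]
If the last step has degree zero, it contributes together with the previous factor at least
\[p^{h(b)}\big(2\tau_{i'}-(2m-1)\big)<0.\]
The sum of the $p^h$ over the breaks increases strictly when the factorization is refined, and when $\sV\sF$ is replaced by $\sF\sV$. So the order is at least $-\pi(b)$. Equality requires the first and last steps to have degree zero and the others to spell the word $\sF^r\sV^s$.

Among these paths, those which change tails have a coefficient in $\mathfrak n$, by Proposition \ref{Ppres}(3). The path which stays in the $j$-th tail gives the $j$-th term of \eqref{Elead}, by Lemma \ref{Lnode}(3).

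It remains to consider carries. Adding Teichm\"uller coefficients at $b$ produces coefficients at $pb,p^2b,\dots$ which are homogeneous of degree one in the summands. So these have order at least $-\pi(b)$, or are integral if $b$ has degree zero. Since $\pi$ is positive and $\pi(b)<\pi(pb)$, they do not affect the leading terms.
\end{proof}

\begin{lemma}\label{Lchar}
If $\chi_{b'}=\chi_b^{p^l}$ for some $l\in\ZZ$, then either $b'=b$, or $\cc=\cc^*$ and $b'=b^*$.
\end{lemma}

\begin{proof}
If $\cc=\cc^*$, then $\chi_{b^*}=\chi_b^{p^{-h(b)}}$, so we are free to replace $b'$ by $b'^*$.

Suppose $h(b)\ne0$. Since $m<p$, the exponent of $\xi$ has exactly two non-zero digits in base $p$, namely $m-\tau_i$ and $\tau_{i'}$. If these are matched with the digits for $b'$ in the opposite order, then $\cc=\cc^*$, and we replace $b'$ by $b'^*$. So we may assume that $l=0$ and that $b,b'$ have the same initial vertex and height.

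Suppose $h(b)=0$. The exponent of $\xi$ is $m$, so again $l=0$ and $h(b')=0$. The exponent of $\eta_i$ is $-2$ modulo $p$, and those of the other variables $\eta$ are divisible by $p$. So $b'$ starts at $i$ or $i^*$, and we reach the same situation.

One of $b,b'$ is now a power of $p$ times the other. The total degree in the $\eta$ shows that they are equal.
\end{proof}

\subsection{Solving the leading equations}
Let $\mathcal L=\bigoplus\mathcal L_b$, where $b$ runs over the bound and free monomials, taken modulo $*$ if $\cc=\cc^*$. The right sides of \eqref{Elead} define a map $\ell$ from the torus with coordinates $(\xi_j,\eta_j)_{j\in J}$ to $\mathcal L$.

\begin{lemma}\label{Lwaring}
Every fibre of $\ell$ has a point at which its codimension is $\dim\mathcal L$.
\end{lemma}

\begin{proof}
Apply a power of Frobenius to each $\mathcal L_b$, so that $\chi_b$ becomes an algebraic character which is not a $p$-th power. These characters are distinct by Lemma \ref{Lchar}, so their differentials are linearly independent over $k$. Write $\ell=\sum_j\ell_j(\xi_j,\eta_j)$. Then the images of $d\ell_j$, at varying points, span $\bigoplus_bkE_{b,j}$.

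By the choice of $J$, we can enlarge any proper subspace of $\mathcal L$ using a tangent vector from a new index $j$, as long as at most $2D$ indices have been used. We thus find disjoint sets $J_1,J_2\subset J$, each of size at most $D$, such that both maps $\sum_{j\in J_1}\ell_j$ and $\sum_{j\in J_2}\ell_j$ are generically smooth onto $\mathcal L$.

Fix the other variables arbitrarily. The images of the two smooth loci are dense open subsets of $\mathcal L$, so their sum is all of $\mathcal L$. Hence every value is attained at a smooth point.
\end{proof}

\begin{lemma}\label{Lgeneral}
Suppose that the free components of $\ell(\xi^0,\eta^0)$ lie in a suitable dense open set. Then each $\Delta_\lambda(\Psi^\circ)$ is a power of $\varpi$ times a unit of $R'^{\,\rm perf}$.
\end{lemma}

\begin{proof}
We may assume that $\Psi^\circ$ is non-empty. Group the terms of the determinant $\Delta_\lambda$ by their multidegree $(n_{ii'})$ in the tight blocks. The pole order of a term is at most $\sum n_{ii'}p^{h(\theta_i)}\pi(b(i,i'))$. Let $\Delta^{\rm top}$ be the sum of the terms for which this number is largest. By Lemma \ref{Llead}, it suffices to show that $\Delta^{\rm top}$ does not vanish identically on $\mathcal L$.

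For $b=b(i,i')$, substitute $\sum_jy_{b,j}E_{b,j}$ for $\Psi_b$. Since $E_{b,j}$ has rank at most one, $\Delta^{\rm top}$ has degree at most one in each quantity $Y_{b,j}=\sigma^{h(\theta_i)}(y_{b,j})$.

First treat the $Y_{b,j}$ as independent variables. Fix a multidegree $(n_{ii'})$ occurring in $\Delta^{\rm top}$. For each pair $(i,i')$, choose $n_{ii'}$ points $x_j$, so that the evaluation vectors used at each row vertex form a basis, and likewise at each column vertex. This can be done one point at a time, because each choice excludes at most $2s_0$ elements of $J$. If the other variables are set to zero, the determinant is a non-zero multiple of the product of the chosen $Y_{b,j}$. So $\Delta^{\rm top}\ne0$.

If $\cc=\cc^*$, we must impose $y_{b^*,j}=\sigma^{h(b^*)}(y_{b,j})$. Suppose that both $b$ and $b^*$ occur in tight blocks. Then $Y_{b,j}$ and $Y_{b^*,j}$ are the twists of $y_{b,j}$ by the heights of $\theta_i$ and of $\theta_{i'^*}b^*$. These Laurent monomials go from $i_0$ to $i$ and to $i^*$ respectively. Since $\tau_i\ne\tau_i^*$, their heights differ. So distinct square-free monomials in the $Y$ remain distinct, and $\Delta^{\rm top}$ remains non-zero.
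\end{proof}

\subsection{Proof of Theorem \ref{Tmain}}
For each chosen class, take a value in $\mathcal L$ whose bound components are zero and whose free components are as in Lemma \ref{Lgeneral}. Choose $(\xi^0,\eta^0)$ in its fibre as in Lemma \ref{Lwaring}.

\smallskip\noindent\textbf{A very special smooth cover.}
Consider the condition that, for each chosen class, the distinguished row and column of $\Psi$ vanish modulo $I$. It is given by the entries of $\Psi_{\varepsilon_\iota}$, of $\Psi_{\varepsilon_{\iota'}}$, and of $\varpi^{\pi(b)}\Psi_b$ for bound $b$. We list each entry once, and keep one from each adjoint pair in the hermitian case. Let $q$ be the total number of these equations.

Together with $\varpi$ and the remaining node parameters, they are part of a system of parameters of $R'$. Indeed, modulo these parameters the constant equations are those of Proposition \ref{Pcore}(3). Modulo $\mathfrak n$, the other equations cut out a locus of the right codimension in the torus, by Lemmas \ref{Llead} and \ref{Lwaring}.

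Let $\mathfrak p\subset R'$ be a minimal prime over the $q$ equations. It has height $q$ and contains neither $\varpi$ nor any node parameter. Its image $z\in\Spec R$ is therefore a smooth cover. Let $\mathcal S$ be the localization of $\Spec R$ at $z$, and let $\mathcal S^\un$ be the localization of $\Spec R^\un$ at the image of $z$. On both regular schemes, $\Psi$ is defined and $\Psi^\circ$ is general. By Serre's inequality, the $q$ equations cut out a locus of pure codimension $q$ in both.

At $z$, a whole row of $\Psi$ lies in $I$. So $\CN_\lambda(\Psi)>\CN_\lambda(\nu,\cc)$ for every $\lambda$ and every chosen class. Thus the polygon of $z$ lies on or above $\nu$, and $z$ maps into the closure of $\Sh[\nu]$. It follows that $\mathcal S^\un$ has points with polygon $\nu$, and that their least codimension is $\length(\nu)$.

\smallskip\noindent\textbf{Comparison with the Shimura variety.}
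Let $\mathcal X$ be the product, over the chosen classes, of the spaces of matrices modulo $I$ with the format of $\Psi$, taken hermitian if $\cc=\cc^*$. It is an affine space. Let $\mathcal G$ be the product of the groups in Lemma \ref{Lrigid}. It acts on $\mathcal X$ by operations on the rows and columns which are not distinguished. This action preserves the vanishing of the distinguished row and column.

Let $o\in\mathcal X(k)$ have zero distinguished rows and columns, and remaining blocks in the open orbits of Lemma \ref{Lrigid}. Consider the maps
\[\mathcal S\times\mathcal G\longrightarrow\mathcal X\longleftarrow\mathcal S^\un\times\mathcal G,\qquad(s,g)\mapsto g\cdot\Psi(s).\]
After composition with a power of Frobenius, these are morphisms of regular schemes. For each of them, the fibre over $o$ projects onto the locus of our $q$ equations. The fibres of this projection are cosets of a stabilizer, of codimension $\dim\mathcal X-q$ in $\mathcal G$. So the fibre over $o$ has codimension $\dim\mathcal X$, and both maps are flat along it.

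Localize each source at a point of this fibre above the closed point. We obtain faithfully flat maps to $\Spec\mathcal O_{\mathcal X,o}$. By Proposition \ref{Ppres}(2) and \eqref{Ecut}, there is a subset of $\mathcal X$ whose preimage under either map is exactly the locus with polygon $\nu$.

A faithfully flat map preserves the non-emptiness of a subset and the least codimension of its points. Apply this to the two maps, and to the projections to $\mathcal S$ and $\mathcal S^\un$. We find that $\mathcal S$ has points with polygon $\nu$, and that their least codimension is $\length(\nu)$.

All points of $\mathcal S$ are smooth covers, and $\Spec R$ is flat over the Hurwitz space. Hence $Z^\circ(\gamma)[\nu]$ has an irreducible component of codimension $\length(\nu)$.\qed

\section{Applications}\label{Sappl}

We now deduce the statements of the introduction. Multiplying an inertia type by a unit modulo $m$ does not change the family.

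\subsection{Inductive systems}

\begin{proof}[Proof of Theorem \ref{Tlinear}]
We may assume that $\gamma$ is a block. Apply Theorem \ref{Tmain} to $n\gamma$, with the frame of $\gamma$ and $L=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cstable}]
Use the frame of the block $(1,-1)$, in which each orbit is a single class. Then $\gamma$ is weakly aligned, with spread less than $N$. Adding $n(1,-1)$ increases every $d(\tau)$ by $n$, and $\nu\oplus\ord^{(m-1)n}$ belongs to $B(\gamma+n(1,-1))$. The middle sum in \eqref{Elength} is unchanged, so this polygon has length at most $2\length(\nu)$. Now apply Theorem \ref{Tmain}.
\end{proof}

\subsection{Arbitrary monodromy data}

\begin{proof}[Proof of Theorem \ref{Tall}]
Let $C$ be a large constant depending on $m$. Put
\[L_0=0,\qquad L_{j+1}=C(L_j+1)^5c,\qquad N_0(m,c)=mL_{m-1}.\]
We may assume that $\gamma$ contains the entry $1$ at least $L_{m-1}$ times.

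Consider the tuples which satisfy $d(\tau)\le d(\tau')$ whenever $\tau,\tau'$ lie in one orbit and $\gamma$ satisfies this inequality. Their vectors of multiplicities are the points of a lattice in a rational polyhedral cone. By Gordan's lemma, they form a finitely generated monoid. For given $m$, only finitely many such monoids arise. So $\gamma$ is a sum of such tuples, each with at most $K=O(1)$ entries.

Call the differences between consecutive distinct values of $d$ on an orbit the \emph{gaps} of $\gamma$. There are at most $m-2$ of them. So for some $j\le m-2$, no gap lies in $(L_j,L_{j+1}]$. Divide the orbits into classes at the gaps larger than $L_{j+1}$. Then $\gamma$ has spread at most $L=mL_j$, and for all but at most $L$ summands the function $d$ is constant on each class.

Among the summands with this property, at least $L_{j+1}/K-L$ increase strictly across any given large gap, and at least as many contain the entry $1$. Combining one summand for each large gap with one containing the entry $1$ gives an aligned block. We can form at least $(L_{j+1}/K-L)/m-1$ disjoint such blocks. If $C$ is large, this number exceeds $C_m(L+1)^5c$. The unused summands add up to a weakly aligned tuple of spread at most $L$, so Theorem \ref{Tmain} applies.
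\end{proof}

\subsection{An exceptional example}

\begin{example}\label{Esharp}
Let $m=p+1$ and $n\ge2$. A smooth cover with datum $n(1,-1)$ has an equation $y^m=f(x)/g(x)$, where $f$ and $g$ are coprime, square-free and of degree $n$. Its regular differentials of character $1$ are the forms
\[\omega=\frac{\phi\,y\,dx}{f}=y^{-p}\,\frac{\phi\,dx}{g},\qquad\deg\phi\le n-2.\]
If $\phi\ne0$, then $\phi\,dx/g$ has a non-zero residue, so the Cartier operator does not kill $\omega$. By symmetry, the same holds for the character $-1$.

So on the orbit $\{1,-1\}$, every smooth cover in this family has only the slopes $0$ and $1$. The signature on this orbit is $(n-1,n-1)$, and the Shimura variety has a stratum of codimension one on which other slopes appear. That stratum misses $Z^\circ(n(1,-1))$ for every $n$. Hence Theorems \ref{Tall} and \ref{Tlinear} and Corollary \ref{Cstable} all fail for $p=m-1$.
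\end{example}

\end{document}
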